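\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Calibration-free baseband control of superconducting qubits\\ with shared microwave drives and shared flux lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shared, always-on microwave drive allows transmon qubits to be controlled by flux pulses alone. Existing versions of this scheme calibrate the pulse for each qubit, which requires a dedicated flux line or a programmable on-chip element. Here we prove that, at the level of coherent dynamics, the calibration can be dropped. We give an explicit flux waveform that applies any chosen single-qubit gate to every qubit whose parameters lie within fixed tolerances. The frequency, anharmonicity, drive amplitude, flux-to-frequency curve, and line distortion may all be unknown. If multiphoton resonances are avoided, an error $\eps$, including leakage and phase errors, is reached in time $O(L^3\ln L)$, where $L=\ln(1/\eps)$. A time of order $L$ is necessary. If only one-photon resonances are avoided, a time $\eps^{-2}$ suffices up to logarithms. For a lattice of $N$ qubits with couplers that switch off, we obtain addressable single-qubit and CZ gates with one microwave tone, $O(\sqrt N)$ flux lines, and no local memory. The results concern attainability and scaling: the gates are much slower than calibrated ones.
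\end{abstract}

\maketitle

\section{Introduction}\label{SecI}

A large superconducting processor will need far fewer control lines than qubits. Sharing a line is difficult because no two qubits respond to it in the same way. Frequencies, anharmonicities, couplings, and signal distortions all vary across a chip, and present processors absorb these variations by calibrating a separate pulse for each qubit.

Following Kane's proposal for spins \cite{Kane}, Zhao \emph{et al.} showed that the microwave lines can be replaced by a single always-on tone \cite{Zhao}. A flux pulse tunes a qubit into resonance with the tone. Their simulations gave $\sqrt X$ fidelities above $99.999\%$ and a CZ fidelity of $99.94\%$, each in about 30 ns. A closely related scheme was demonstrated in Ref.~\cite{Bejanin}. The flux pulses, however, remain individually calibrated. To share the flux lines as well, Ref.~\cite{Zhao} proposed a programmable memory next to each qubit, and it identified pulse distortion and the tracking of idle phases as further obstacles.

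Later shared-line designs also rely on individual tuning. Reference~\cite{Shi} uses dedicated filters and tuning pulses. The row-column architecture of Ref.~\cite{RowCol} needs $O(\sqrt N)$ lines, but its flux-pulsed version uses on-chip converters, and half-selected qubits require extra calibration. Other work reduces the number of lines by global control \cite{Menta} or protects a CZ gate against flux-line memory \cite{Song}.

Whether one waveform can serve many different systems is the subject of ensemble control \cite{Khaneja}. Our setting has only one real control. For this case, Robin \emph{et al.} proved approximate ensemble controllability of two-level systems \cite{Robin}; we know of no time bound for general gates in that result. For multilevel systems, Liang \emph{et al.} proved population transfer up to an uncontrolled phase \cite{Liang}. Their bounds give a time $O(\eps^{-6})$ for error $\eps$, or $O(\eps^{-5})$ under an extra nonresonance condition. Neither result includes line distortion.

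In this work we keep the driven-transmon model of Ref.~\cite{Zhao} and remove the individual calibration. We prove the following.

(i) One flux waveform implements a complete single-qubit gate on all multilevel qubits within fixed tolerances, even through unknown distorting lines. Under the nonresonance condition of Ref.~\cite{Liang}, the time is $\eps^{-2}$ up to logarithms.

(ii) If multiphoton resonances are also absent, the time is $O(L^3\ln L)$ with $L=\ln(1/\eps)$. No bounded waveform can do better than order $L$.

(iii) Shared row and column lines address individual qubits without local memory. Half-selected and idle qubits undergo the identity to the same accuracy, so no phases have to be tracked.

(iv) Four shared coupler lines add CZ gates with unknown coupling strengths.

The main new step is Lemma~\ref{pulse}. It shows that a weak chirped flux pulse acts as an unknown qubit rotation whose azimuth can be shifted with exponential accuracy. Composite-pulse identities, credited where they are used, then turn this rotation into known gates.

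Section~\ref{SecII} treats a single shared line, and Sec.~\ref{SecIII} treats a lattice with tunable coupling. Section~\ref{SecIV} discusses the limits of the results, and Sec.~\ref{SecV} concludes. The longer estimates are in the appendices.

\section{Overview of the calibration-free control setup}\label{SecII}

We work in the frame of the always-on drive and, as in Ref.~\cite{Zhao}, apply the rotating wave approximation to that drive. A transmon truncated to $d$ levels has the Hamiltonian ($\hbar=1$)
\begin{equation}\label{model}
H(\Phi)=\Delta(\Phi)a^\dagger a+\frac{\alpha}{2}a^\dagger a^\dagger aa+\frac{\Omega}{2}(a+a^\dagger),
\end{equation}
where $\Phi$ is the flux measured from the idle point. Our proofs hold for any Hermitian $d\times d$ power series $H(\Phi)=\sum_rH_r\Phi^r$. The line converts the generated waveform $u$ into
\begin{equation}
\Phi(t)=\int_0^\infty u(t-t')\,d\mu(t').
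\end{equation}
Here $\mu$ is a real signed measure with transfer function $\hat\mu(\nu)=\int e^{-i\nu t}d\mu(t)$. It describes gain, delay, reflections, and settling tails. We call the pair $(H,\mu)$ a \emph{device}.

Let $|j\rangle$ and $E_j$ be the dressed eigenstates and energies of $H_0$. The computational states are $|0\rangle$ and $|1\rangle$. The qubit idles below the drive, so $\omega=E_0-E_1>0$. We consider any family of devices that satisfies the following conditions with common positive constants.

(C1) $\|H_r\|\le M\rho^{-r}$ for $r\ge1$, and $\int e^{t/\tau}|d\mu|\le M$.

(C2) $|\omega-\nu_c|\le w'<w<\nu_c$, and $v=\langle1|H_1|0\rangle\hat\mu(\omega)$ obeys $|v|\ge v_0$.

(C3) For all $\nu$ in the band $[\nu_c-w,\nu_c+w]$, all $j$, $k\in\{0,1\}$, and $l\in\{0,\pm1\}$,
\begin{equation}\label{gap}
|E_j-E_k+l\nu|\ge g,
\end{equation}
except when $j\in\{0,1\}$ and $l=j-k$. Here $j$ runs over all $d$ levels.

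Condition (C3) keeps leakage transitions out of the band. We write (C3$'$) for the stronger condition that Eq.~(\ref{gap}) holds for all integers $l$, with the same exceptions. Section~\ref{SecIIC} gives explicit tolerances for both.

Let $\Pi$ embed the computational subspace in the full space. An evolution $\mathcal U$ \emph{implements $U$ with error $\eps$} if $\|\mathcal U\Pi-e^{i\xi}\Pi U\|\le\eps$ for some real $\xi$. This error includes leakage, adds under composition, and bounds the worst-case infidelity by $\eps^2$. We write $Z(\phi)=e^{-i\phi\sigma_z/2}$ and $X(\beta)=e^{-i\beta\sigma_x/2}$, with $\sigma_z|0\rangle=|0\rangle$.

\begin{theorem}\label{main}
Assume (C1)--(C3), let $\eps$ be small, and set $L=\ln(1/\eps)$. There is a time $t_g$ such that, for each $U\in SU(2)$, one waveform of length $t_g$ implements $Z(\gamma)UZ(-\gamma)$ with error $\eps$ on every device of the family. The angle $\gamma$ depends on the device and on $\eps$, but not on $U$. One can take
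\begin{equation}
t_g=\begin{cases}O(\eps^{-2}L^9)&\text{under (C3)},\\ O(L^3\ln L)&\text{under (C3$'$)}.\end{cases}
\end{equation}
A sequence of $k$ such waveforms has error at most $k\eps$, including the effect of line memory.
\end{theorem}

The angle $\gamma$ only fixes the phase convention for $|1\rangle$ on each qubit. It does not affect preparation or measurement in the computational basis, and it commutes with CZ gates. It therefore never has to be measured.

We first prove the analogous statement for a two-level system and then reduce the transmon to that case.

\subsection{Control of an unknown two-level system}\label{SecIIA}

For any matrix $C$, write $C_\phi=Z(\phi)CZ(-\phi)$. Suppose that we can apply $W_\phi$ for any $\phi$, where $W\in SU(2)$ is unknown and has transition probability $p=|W_{10}|^2\in(0,1)$.

\begin{lemma}\label{composite}
Let $n\ge1$, let $m$ be odd, and let $U\in SU(2)$. There are $6mn$ phases, independent of $W$, for which the product of the pulses $W_\phi$ equals $\pm Z(\gamma)UZ(-\gamma)$ to within
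\begin{equation}\label{bound}
3\left[\sqrt2\,|1-2p|^m+2m(1-p)^{n/2}\right].
\end{equation}
The angle $\gamma$ depends only on $W$ and $m$.
\end{lemma}

The proof combines two known mechanisms. The trace identity below underlies quantum-walk revivals \cite{Cedzich} and universally robust decoupling \cite{Genov,DAlessandro}, and Chen used it to invert an unknown pulse \cite{Chen}. The construction of a rotation by a known angle adapts the composite pulses of Torosov and Vitanov \cite{Torosov}. Much shorter sequences stabilize the transition probability alone, up to fifth order \cite{HalfPi}.

\begin{proof}
\emph{Trace identity.} For $C\in SU(2)$ and $\beta_j=2\pi j/n$, let $M_n(C)=CZ(\beta_{n-1})\cdots CZ(\beta_0)$. Then
\begin{equation}\label{trace}
\tr M_n(C)=2\,\mathrm{Re}\left[(-i)^{n-1}C_{00}^n\right].
\end{equation}
To see this, add $x$ to every $\beta_j$. The trace becomes a Laurent polynomial of degree at most $n$ in $e^{ix/2}$. The shift $x\to x+2\pi/n$ permutes the factors cyclically and changes one sign, because $Z(2\pi)=-1$. Hence only the powers $\pm n$ occur. Their coefficients are obtained by keeping the same diagonal entry of every $Z$, which gives Eq.~(\ref{trace}).

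\emph{Inverse.} Every $C\in SU(2)$ satisfies $C^2+1=(\tr C)C$. Thus $M_n(W)^2$ is within $2(1-p)^{n/2}$ of $-1$. Move all $Z$ factors to the left using $CZ(\phi)=Z(\phi)C_{-\phi}$. Their product is $\pm1$, and the rightmost pulse is $W$. Removing this pulse gives
\begin{equation}\label{inverse}
\|W_{\phi_{2n-1}}\cdots W_{\phi_1}\mp W^{-1}\|\le2(1-p)^{n/2},
\end{equation}
with $\phi_j=-\pi j(j+1)/n$.

\emph{Equatorial axis.} Let $R=W^{-1}W_\pi=W^{-1}\sigma_zW\sigma_z$. Then $R_{00}=1-2p$ and $\sigma_zR\sigma_z=R^{-1}$. Write $m=2k+1$, now take $\beta_j=2\pi j/m$, and define
\begin{equation}
S=Z(\beta_k)R\cdots Z(\beta_1)R,\qquad V=W_\pi S.
\end{equation}
Since $Z(\beta_{m-j})=-Z(-\beta_j)$, we have
\[
M_m(R)=(-1)^k\sigma_zS^{-1}\sigma_zRS.
\]
Also $\sigma_zR=W_\pi^{-1}\sigma_zW_\pi$. Equation~(\ref{trace}) therefore yields
\begin{equation}
\tfrac12\tr(\sigma_zV^{-1}\sigma_zV)=(1-2p)^m.
\end{equation}
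So $V^{-1}Z(\beta)V$ rotates by exactly $\beta$ about an axis with $z$ component $(1-2p)^m$. Let $\gamma$ be the azimuth of this axis. The axis is within $\sqrt2|1-2p|^m$ of the equatorial unit vector with the same azimuth. Hence
\begin{equation}
G(\beta)=Z(-\beta)V^{-1}Z(\beta)V
\end{equation}
is within that distance of $[Z(-\beta)X(\beta)]_\gamma$.

The $Z$ angles in $G(\beta)$ sum to zero. It is thus a product of $m$ phase-shifted copies of $W$ and $m$ of $W^{-1}$. Replacing each inverse by Eq.~(\ref{inverse}) gives $2mn$ pulses and adds an error $2m(1-p)^{n/2}$.

\emph{General gate.} Write $U=Z(\xi_1)X(\beta)Z(\xi_2)$ and apply
\begin{equation}
G(\pi)_{(\xi_1+\xi_2+\beta)/2}\;G(\pi)\;G(\beta)_{-\xi_2}.
\end{equation}
We have $Z(-\pi)X(\pi)=i\sigma_y$ and $(i\sigma_y)_\phi\,i\sigma_y=-Z(2\phi)$. The ideal value of the product is therefore $-Z(\gamma)UZ(-\gamma)$, and the three errors add to Eq.~(\ref{bound}).
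\end{proof}

\subsection{Baseband control of a multilevel qubit with chirped pulses}\label{SecIIB}

Lemma~\ref{composite} needs accurate phases $\phi$. The phase of the microwave tone is fixed. A delay or a flux step would produce a phase that depends on the unknown frequency or gain. We instead modulate the flux near the idle detuning, so that the qubit is driven through a sideband (compare scheme ST2 of Ref.~\cite{RowCol}). The phase of the modulation is set by the waveform generator. At the idle point of Ref.~\cite{Zhao} the modulation frequency is about 100 MHz, so no mixer is needed.

As in Refs.~\cite{Robin,Liang}, we use a chirp to reach every frequency in the band. We keep it weak enough that the transition is only partial. Measure time in a fixed unit, fix any $\eta>0$, and set $f(s)=e^{1-\cosh s}$. The pulse is
\begin{equation}\label{chirp}
\begin{aligned}
u_\phi(t)&=A(t)\cos[\theta(t)+\phi],\\
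A(t)&=\eta T^{-1/2}f(t/T),\\
\dot\theta(t)&=\nu(t)=\nu_c+w\tanh(t/T),
\end{aligned}
\end{equation}
with $\theta(0)=0$. It occupies the slot $|t|\le\Lambda=T\ln(2T)$. Pulses are played in consecutive slots, with $t$ measured from the center of each. From here on, $C$ and $c$ denote positive constants that are uniform over the family.

\begin{lemma}\label{pulse}
For large $T$, each device has a matrix $W\in SU(2)$ such that any train of $k$ pulses implements $W_{\phi_k}\cdots W_{\phi_1}$ with error $k\eps_T$, where
\begin{equation}
\eps_T=\begin{cases}CT^{-1/2}\ln T&\text{under (C3)},\\ Ce^{-cT}&\text{under (C3$'$)}.\end{cases}
\end{equation}
As $T\to\infty$, uniformly over the family,
\begin{equation}\label{LZ}
|W_{10}|^2\to1-\exp\left[-\frac{\pi\eta^2|v|^2f(s_0)^2\cosh^2s_0}{2w}\right],
\end{equation}
where $\tanh s_0=(\omega-\nu_c)/w$.
\end{lemma}

The proof is in Appendix~\ref{A}. It makes no rotating wave approximation for the flux modulation.

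\begin{proof}[Proof of Theorem~\ref{main}]
By (C1), (C2), and Eq.~(\ref{LZ}), there is $p_0>0$ such that $p_0\le p\le1-p_0$ on all devices for all large $T$. Choose $m,n=O(L)$ so that Eq.~(\ref{bound}) is at most $\eps/2$. Then choose $T$ so that $6mn\eps_T\le\eps/2$. This takes $T=O(\eps^{-2}L^6)$ under (C3) and $T=O(L)$ under (C3$'$). The total time is $t_g=12mnT\ln(2T)$. Lemma~\ref{pulse} applies to trains of any length, which gives the last claim.
\end{proof}

The amplitude $\eta T^{-1/2}$ tends to zero with $\eps$, so any fixed limit on the flux amplitude can be met.

\subsection{Tolerance to the spread of qubit parameters}\label{SecIIC}

Table~\ref{tab} lists three families for Eq.~(\ref{model}). The first two are centered on the parameters of Ref.~\cite{Zhao}. In each, the slope $\Delta'(0)$ may range over any compact set that excludes zero. The nonlinearity and the line are arbitrary, subject to (C1) and to a positive lower bound on $|\hat\mu|$ in the band. The conditions are verified in Appendix~\ref{B}.

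\begin{table}[b]
\caption{Admissible tolerances. Frequencies are divided by $2\pi$ and given in MHz.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$d$&$-\Delta(0)$&$-\alpha$&$\Omega$&Band&Condition\\ \hline
5&$100\pm30$&$250\pm30$&$10\pm5$&50--150&(C3)\\
3&$100\pm3$&$250\pm3$&$10\pm2$&94--106&(C3$'$)\\
5&$600\pm15$&$250\pm10$&$10\pm5$&583--617&(C3$'$)
\end{tabular}
\end{ruledtabular}
\end{table}

For any fixed $d$, condition (C3$'$) holds with a narrow enough band near any device for which no ratio $(E_k-E_j)/\omega$, with $k\le1<j$, is an integer. The tolerances do not shrink as $\eps\to0$.

\subsection{Lower bound on the gate time}\label{SecIID}

A standard analyticity argument shows that the gate time must grow with $L$. Suppose that the family contains the devices $H_0+\kappa u(t)H_1$ for all gains $\kappa$ in an interval $I\subset(0,\infty)$ of positive length, and that $|u|\le u_{\max}$. For a waveform of length $t_g$, define
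\[
h(\kappa)=\mathcal U_{10}(\kappa)\,\overline{\mathcal U_{10}(\bar\kappa)}-\tfrac12 .
\]
This function is entire. It satisfies $h(0)=-1/2$ and $|h|\le2\exp(2u_{\max}\|H_1\|t_g|\kappa|)$. If the waveform implements $\sqrt X$ in any frames $\gamma$ with small error $\eps$, then $|h|\le2\eps$ on $I$.

Take $I$ compact and apply the two-constants theorem to a fixed large disk slit along $I$. This gives $1/2\le(2\eps)^q(2e^{Ct_g})^{1-q}$, where $q\in(0,1)$ is the harmonic measure of $I$ at the origin. Hence $t_g\ge cL-C$.

\section{Application to qubit lattices with tunable coupling}\label{SecIII}

Consider a square lattice of $N$ qubits, all driven by the same tone. We split it into two checkerboard sublattices with different idle frequencies. Each sublattice has its own row lines, column lines, and chirp band. A qubit receives the sum of the fluxes from its row and its column. With either line, it forms a device in the family of its sublattice. We use common values of $T$, $m$, and $n$, so that all slots coincide.

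The couplers fall into four sets of disjoint pairs, according to the direction in which they leave the second sublattice. Each set shares one line. We assume that an idle coupler produces no interaction. The total number of flux lines is $O(\sqrt N)$.

\subsection{Single-qubit gates with row-column addressing}\label{SecIIIA}

In a \emph{row layer}, every row line plays a waveform from Theorem~\ref{main} and the other lines are silent. A \emph{column layer} is defined in the same way. We define the frame of each qubit by the angle $\gamma$ of its row line. The column line has a different angle, but columns will apply only $1$ or $Z(\pi)$, which are the same in every frame.

We use the decomposition of controlled gates from Ref.~\cite{Barenco}, with the column as a classical control. Write $U=DX(\beta)D^{-1}$ with $D\in SU(2)$. Apply three row layers, $X(\beta/2)D^{-1}$, $X(-\beta/2)$, and $D$, separated by two identical column layers. Up to a sign, the result is
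\begin{equation}
\begin{aligned}
DZ(\pi)X(-\beta/2)Z(\pi)X(\beta/2)D^{-1}&=U,\\
DX(-\beta/2)X(\beta/2)D^{-1}&=1,
\end{aligned}
\end{equation}
on selected and unselected columns, respectively. Each row may use its own $U$, including the identity. The error is at most $5\eps$ on every qubit, whether it is selected or not.

\subsection{Two-qubit CZ gates}\label{SecIIIB}

A coupler flux $\Phi$ adds a term $\sum_{r\ge1}J_r\Phi^r$ to the Hamiltonian of its pair. We assume that the $J_r$ and the coupler line obey (C1), and we add one condition.

(C4) Each of the four computational levels of the idle pair is at least $g$ away from every other level. Moreover,
\[
\zeta=\hat\mu(0)\sum_{j,k=0}^1(-1)^{j+k}\langle jk|J_1|jk\rangle
\]
lies in a fixed interval $[\zeta_0,\zeta_1]$ with $\zeta_0>0$.

The always-on drive itself supplies a nonzero $\zeta$, through the drive-induced ZZ interaction \cite{Wei}. For $J_1=g'(a^\dagger b+ab^\dagger)$ and in-phase drives, the Hellmann--Feynman relation $\langle j|a|j\rangle=\partial_\Omega E_j$ gives
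\[
\zeta=2g'\hat\mu(0)\,\partial_\Omega\omega^{(1)}\,\partial_\Omega\omega^{(2)}.
\]
Both Stark slopes are nonzero for a weak drive when $\Delta,\alpha<0$. The polarity of the coupler line fixes the sign. For example, take $d=3$, a weak drive, and the detunings $-100$ and $-200$ MHz and anharmonicity $-250$ MHz of Ref.~\cite{Zhao}. Then (C3$'$) and (C4) hold in a neighborhood of these values.

\begin{theorem}\label{lattice}
Assume (C1), (C2), (C3$'$), and (C4). Choose one set of couplers, and choose rows and columns of the second sublattice whose qubits at the intersections have partners in that set. There are device-independent waveforms that apply CZ to these pairs and the identity to all other qubits. The error is at most $\eps$ per pair or unpaired qubit, and the time is $O(L^4\ln L)$. Under (C3), the time is $\eps^{-2}L^{O(1)}$.
\end{theorem}

\begin{proof}
Appendix~\ref{C} gives a one-slot coupler pulse that implements a diagonal gate on each pair with error $Ce^{-cT}$. Its conditional phase $\chi$ lies in a fixed interval $[\chi_0,\pi-\chi_0]$ with $\chi_0>0$. Apply this pulse twice, each time followed by $X(\pi)$ on all qubits. The single-qubit phases cancel, also on unpaired qubits. What remains on each pair is $e^{-i\chi\sigma_z\otimes\sigma_z/2}$.

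The operators $\sigma_z\otimes\sigma_z$ and $1\otimes\sigma_x$ anticommute and square to one. They can therefore play the roles of $\sigma_x$ and $\sigma_z$ in a composite pulse \cite{Jones}. Appendix~\ref{C} gives $k=O(L)$ and angles $\phi_j$ such that
\begin{equation}\label{qsp}
Z(\phi_{2k})X(\chi)\cdots Z(\phi_1)X(\chi)Z(\phi_0)
\end{equation}
is within $\eps/2$ of $X(\pi/2)$ throughout the interval. On the selected pairs, this sequence gives $e^{-i\pi\sigma_z\otimes\sigma_z/4}$. A final $Z(-\pi/2)$ on both qubits turns it into CZ. On all other pairs we take $\phi_0=0$ and $\phi_j=\pi$ for $j\ge1$, which makes Eq.~(\ref{qsp}) equal to $\pm1$.

All the single-qubit patterns needed here are provided by Sec.~\ref{SecIIIA}. There are $O(L)$ layers and coupler pulses, so it suffices to run each with error $c\eps/L$.
\end{proof}

Consequently, under (C3$'$), a circuit of $s$ single-qubit and nearest-neighbor CZ gates runs with total error $\delta$ in time $s\,\mathrm{polylog}(Ns/\delta)$. The waveforms depend on the circuit and on the tolerances, but not on the individual chip.

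\section{Discussion}\label{SecIV}

\subsection{Practical limitations}

(i) \emph{Speed.} The construction is not competitive with the 30-ns calibrated gates of Ref.~\cite{Zhao}. For $0.4\le p\le0.6$, the choice $m=5$, $n=32$ brings Eq.~(\ref{bound}) below $10^{-2}$, which corresponds to an infidelity below $10^{-4}$. This already takes 960 pulses, so with a 10-MHz drive a gate would last tens of microseconds or more. We have not evaluated the constants in Lemma~\ref{pulse}.

(ii) \emph{Model.} The bounds cover coherent errors for parameters that stay constant during the circuit. They omit decoherence, drift, crosstalk between lines, and residual coupling at the idle point. They also do not address initialization or readout.

(iii) \emph{Resonances.} Static frequency offsets must lie within the chirp band. The tolerances allowed by (C3$'$) narrow as more levels are retained. Condition (C3) is much less restrictive, but gives only the polynomial bound.

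\subsection{Opportunities for large-scale processors}

Within the model, parameter spread, pulse distortion, and unknown idle phases impose no error floor on shared control. They can be paid for with time instead of hardware at each qubit, and under (C3$'$) the cost is polylogarithmic in the inverse error. Equation~(\ref{bound}) holds for any leakage-free pulse with a controllable azimuth, so an optimized pulse could replace Eq.~(\ref{chirp}) without changing the phase sequence. Closing the gap between $L$ and $L^3\ln L$ remains open.

\section{Conclusion}\label{SecV}

We have shown that baseband control with a shared always-on drive does not require individually calibrated flux pulses. A train of identical chirps, differing only in phase, implements any single-qubit gate on a whole family of multilevel qubits and distorting lines. With row, column, and coupler lines, this gives universal control of $N$ qubits using $O(\sqrt N)$ lines and no local memory.

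\appendix

\section{Chirped flux pulse}\label{A}

Here we prove Lemma~\ref{pulse}. Throughout, $T$ is large and $\sigma(t)=\operatorname{sech}(\mathrm{Re}\,t/T)$.

\subsection{Line response}

First extend Eq.~(\ref{chirp}) to all real $t$. The flux is then $\Phi=\mathrm{Re}[z(t)e^{i(\theta(t)+\phi)}]$, where
\begin{equation}
z(t)=\int A(t-t')e^{i[\theta(t-t')-\theta(t)]}d\mu(t').
\end{equation}
Fix $y_0\in(0,\pi/4]$ with $w\tan y_0\le1/(2\tau)$. We use
\[
\tanh(s+iy)=\frac{\sinh2s+i\sin2y}{\cosh2s+\cos2y}.
\]
In the strip $|\mathrm{Im}\,t|<y_0T$, this shows that $\mathrm{Re}\,\nu$ lies in the band and that $|\mathrm{Im}\,\nu|\le1/(2\tau)$. In the same strip, $|A|\le CT^{-1/2}\sigma$ and $\sigma(t-t')\le e^{t'/T}\sigma(t)$. By (C1), $z$ is therefore analytic there, with $|z|\le CT^{-1/2}\sigma$. On the real axis,
\begin{equation}\label{z}
|\dot z|\le CT^{-3/2}\sigma,\qquad|z-A\hat\mu(\nu)|\le CT^{-3/2}.
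\end{equation}
The first bound is Cauchy's estimate. The second follows from $|\dot A|\le CT^{-3/2}$ and $|\ddot\theta|\le w/T$.

The part of $u_\phi$ with $|t|>\Lambda-T$ has $L^1$ norm at most $Ce^{-cT}$, because $\cosh(t/T)\ge T/e$ there. The part of $\mu$ beyond $t'=T$ has mass at most $Me^{-T/\tau}$. The convolution of the remaining parts is supported in the slot. Thus, up to $Ce^{-cT}$ in $L^1$, three functions agree: the extended flux, its restriction to the slot, and the flux of the actual truncated pulse.

All fluxes are $O(T^{-1/2})$, and $H$ is Lipschitz in that range. By Duhamel's formula, we may therefore treat the slots of a train separately at a cost of $Ce^{-cT}$ per pulse. The same holds if successive pulses arrive through different lines.

\subsection{Reduction to two states}

Replace $\theta+\phi$ by an independent angle $\vartheta$, so that $\Phi=(ze^{i\vartheta}+z^*e^{-i\vartheta})/2$. For complex $t$, $z^*$ means $\overline{z(\bar t)}$. Expand functions of $\vartheta$ in the basis $|j,q\rangle=e^{iq\vartheta}|j\rangle$. We use the $\ell^1$ norm of the coefficients and the induced operator norm. This norm bounds the value at every $\vartheta$.

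The operator $\mathcal D=H_0-i\nu\partial_\vartheta$ is diagonal, with entries $E_j+q\nu$. Let $B=H(\Phi)-H_0=\sum_{r\ge1}B_r$, where $B_r=H_r\Phi^r$. Then $\|B_r\|\le(CT^{-1/2}\sigma)^r$ in the strip. The term $B_1$ changes $q$ by $\pm1$, and $B_2$ changes it by $0$ or $\pm2$.

Let $P$ project onto $|0,0\rangle$ and $|1,1\rangle$, and let $Q=1-P$. For a correction $Y(t)=QY(t)P$, define
\begin{equation}
\begin{aligned}
K&=\mathcal DP+PB(P+Y),\\
\mathcal R&=(\mathcal D+B)(P+Y)-i\dot Y-(P+Y)K.
\end{aligned}
\end{equation}
Expanding gives $\mathcal R=\mathcal LY+\mathcal F(Y)$, where
\begin{equation}
\mathcal F(Y)=QBP+QBY-YBP-YBY-i\dot Y.
\end{equation}
The map $\mathcal L$ multiplies the entry of $Y$ in row $(j,q)$ and column $(k,k)$ by
\begin{equation}
\lambda=E_j-E_k+l\nu,\qquad l=q-k.
\end{equation}
The exceptions in (C3) are exactly the rows that belong to $P$, so they do not occur here.

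Suppose that $\|Y\|\le CT^{-1/2}\sigma$. Then $K$ is Hermitian up to a term $O(\sigma^2/T)$, whose integral is bounded. The propagator $\mathcal V$ of $K$ is therefore bounded. It does not depend on $\phi$. Evaluate $\Psi=(P+Y)\mathcal V$ at $\vartheta=\theta(t)+\phi$. By construction,
\[
i\dot\Psi=H(\Phi)\Psi-\mathcal R\mathcal V.
\]

Apply Duhamel's formula on $[-T^2,T^2]$. At the endpoints, $Y=O(e^{-T})$, and $P$ evaluates to $\Pi\,\mathrm{diag}(1,e^{i\vartheta})=e^{i\vartheta/2}\Pi Z(\vartheta)$. Outside the slot, the evolution is that of $H_0$ up to $Ce^{-cT}$. The propagator of one slot thus satisfies
\begin{equation}\label{reduce}
\|\mathcal U_\phi\Pi-\Pi Z(\phi)\widetilde WZ(-\phi)\|\le C\!\int\!\|\mathcal R\|dt+Ce^{-cT},
\end{equation}
with $\widetilde W$ independent of $\phi$. This matrix differs from $\mathcal V(T^2,-T^2)$ only by diagonal phase factors. Since $\mathcal U_\phi\Pi$ is an isometry, $\widetilde W$ is within the same error of a unitary $e^{i\xi}W$ with $W\in SU(2)$. It remains to choose $Y$ so that $\int\|\mathcal R\|dt$ is small.

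\subsection{Exponential bound under (C3$'$)}

We use an iteration truncated at order proportional to $T$, as in superadiabatic theory \cite{Nenciu}. Let $\varrho=8/g$, and let $\|Y\|_r$ be the supremum of $\|Y(t)\|/\sigma(t)$ over $|\mathrm{Im}\,t|<y_0T-r\varrho$. Because $|\mathrm{Re}\,\lambda|\ge g$ in the strip, $\mathcal L^{-1}$ is analytic there and has norm at most $1/g$.

For large $T$, we have $b=\|B\|_0\le CT^{-1/2}\le g/16$ and $e^{\varrho/T}\le2$. Cauchy's estimate gives $\|\dot Y\|_{r+1}\le2\|Y\|_r/\varrho$. For analytic $Y,Y'$ with $\|Y\|_r,\|Y'\|_r\le1$, it follows that
\begin{equation}
\begin{aligned}
\|\mathcal F(Y)-\mathcal F(Y')\|_{r+1}&\le(4b+2/\varrho)\|Y-Y'\|_r\\
&\le\tfrac g2\|Y-Y'\|_r.
\end{aligned}
\end{equation}
Set $Y^{(0)}=0$ and $Y^{(r+1)}=-\mathcal L^{-1}\mathcal F(Y^{(r)})$. By induction,
\[
\|Y^{(r+1)}-Y^{(r)}\|_r\le2^{-r}b/g,\qquad\|Y^{(r+1)}\|_r\le2b/g.
\]
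Each $\mathcal LY^{(r)}$ is in $\ell^1$, so the $\vartheta$ derivatives used above exist. The residual of $Y^{(r)}$ is $\mathcal F(Y^{(r)})-\mathcal F(Y^{(r-1)})$, and hence $\|\mathcal R\|_r\le2^{-r}b$. Taking $r=\lfloor y_0T/(2\varrho)\rfloor$ gives
\[
\int\|\mathcal R\|dt\le\pi Tb\,2^{-r}\le Ce^{-cT}.
\]

\subsection{Polynomial bound under (C3)}

Now $t$ is real. The correction $Y_1=-\mathcal L^{-1}QB_1P$ involves only $l=\pm1$, so it is well defined. Its residual is $\mathcal R_2+O(T^{-3/2}\sigma)$, where
\[
\mathcal R_2=QB_2P+QB_1Y_1-Y_1B_1P.
\]
This matrix has finitely many entries, all with $l\in\{0,\pm2\}$. It obeys $\|\mathcal R_2\|\le C\sigma^2/T$ and $\|\dot{\mathcal R}_2\|\le C\sigma^2/T^2$.

The denominators with $l=\pm2$ may vanish, so we regularize them. Define $Y_2$ entry by entry as
\begin{equation}
Y_2=-\frac{\lambda}{\lambda^2+1/T}\,\mathcal R_2 .
\end{equation}
Then $\|Y_2\|\le CT^{-1/2}\sigma^2$. For $l=\pm2$, we have $|\dot\lambda|=2w\sigma^2/T$, and $\lambda$ moves monotonically through an interval of length $4w$. Changing variables from $t$ to $\lambda$ gives, for each entry,
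\begin{equation}
\begin{aligned}
\int|\mathcal R_2+\mathcal LY_2|dt&\le\frac CT\int\frac{d\lambda}{\lambda^2+1/T}\le\frac{C}{\sqrt T},\\
\int|Y_2|dt&\le C\int\frac{|\lambda|\,d\lambda}{\lambda^2+1/T}\le C\ln T,\\
\int|\dot Y_2|dt&\le\frac CT\int\frac{(|\lambda|+1)\,d\lambda}{\lambda^2+1/T}\le\frac{C}{\sqrt T}.
\end{aligned}
\end{equation}
For $l=0$, the denominator is constant with $|\lambda|\ge g$, and the three final bounds are immediate. Moreover,
\[
\|\mathcal F(Y_1+Y_2)-\mathcal F(Y_1)\|\le CT^{-1/2}\|Y_2\|+\|\dot Y_2\|.
\]
The choice $Y=Y_1+Y_2$ therefore gives $\int\|\mathcal R\|dt\le CT^{-1/2}\ln T$.

\subsection{Transition probability}

By Eq.~(\ref{reduce}), both choices of $Y$ approximate the same propagator. We may thus use $Y=Y_1+Y_2$. Up to terms with integral $O(T^{-1/2}\ln T)$,
\[
K=\mathcal DP+PB_1P+(PB_2P+PB_1Y_1).
\]
The bracket changes $q$ by an even number, so it is diagonal. It is real, because $B_2$ is Hermitian and the entries of $PB_1Y_1$ are sums of terms $-|\langle j,q|B_1|k,k\rangle|^2/\lambda$. Its size is $O(\sigma^2/T)$. Removing it by diagonal phase factors leaves
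\begin{equation}
K=\begin{pmatrix}0&\bar\Gamma\\ \Gamma&\delta\end{pmatrix},\qquad\delta=\nu(t)-\omega.
\end{equation}
Here $\Gamma$ equals $\langle1|H_1|0\rangle z/2$ times a phase factor that varies at a rate $O(1/T)$. Hence $|\Gamma|\le CT^{-1/2}\sigma$ and $|\dot\Gamma|\le CT^{-3/2}\sigma$.

The detuning $\delta$ is monotonic and vanishes at $t_0=s_0T$. By (C2), $|\delta|\ge c\min(1,|t-t_0|/T)$. Fix a large number $x_0$. In the two regions $|t-t_0|\ge x_0\sqrt T$, the supremum and the total variation of $\Gamma/\delta$ are at most $C/x_0+CT^{-1/2}\ln T$. An eigenprojector $\mathcal P$ of $K$ is a Lipschitz function of $\Gamma/\delta$, and $d(\mathcal V^\dagger\mathcal P\mathcal V)/dt=\mathcal V^\dagger\dot{\mathcal P}\mathcal V$. The evolution in these regions is therefore diagonal up to the same error.

In the middle region, put $t=t_0+x\sqrt T$ and remove the constant phase of $\Gamma(t_0)$. By Eq.~(\ref{z}), $\sqrt TK$ converges uniformly to the Landau--Zener Hamiltonian with coupling $\Gamma_0=\eta|v|f(s_0)/2$ and detuning $r_0x$, where $r_0=w\operatorname{sech}^2s_0$. On the whole line, this Hamiltonian has transition probability $1-e^{-2\pi\Gamma_0^2/r_0}$ \cite{Zener}. By the projector estimate, restricting it to $|x|\le x_0$ changes the probability by at most $C/x_0$. Letting first $T$ and then $x_0$ tend to infinity proves Eq.~(\ref{LZ}).\qed

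\section{Verification of the tolerances}\label{B}

In the number basis, $H_0$ is tridiagonal with positive off-diagonal entries. For $\Delta,\alpha<0$, the states $|0\rangle$ and $|1\rangle$ are its two highest eigenvectors. By the discrete Sturm theorem, the components $\psi_0(n)$ are positive, and the components $\psi_1(n)$ change sign once, say at $n_*$. Orthogonality gives
\[
\langle1|a^\dagger a|0\rangle=\sum_n(n-n_*)\psi_1(n)\psi_0(n)\ne0,
\]
because all nonzero terms have the same sign. Compactness then gives the bound $v_0$ in (C2).

For the energies we use the following result \cite{Mathias}. Adding a Hermitian off-diagonal block perturbation of norm $b$ to a two-block Hermitian matrix moves each ordered eigenvalue by at most $b^2/s$, where $s$ is the distance between the spectra of the blocks. The drive couples only even to odd number states. Also, $\|a+a^\dagger\|$ equals $\sqrt3$ for $d=3$ and is below $2.9$ for $d=5$. The level shifts in the three rows of Table~\ref{tab} are thus below $7$, $1.2$, and $0.9$ MHz. The numbers that follow are in MHz.

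In the first row, $\omega\in[56,144]$ and every leakage transition exceeds $276$. So (C3) holds with $g=50$.

In the second row, $\omega\in[94.6,105.4]$. The leakage transitions lie in $[341,359]$ and $[438,462]$. The nearest multiples of the band are $[282,318]$, $[376,424]$, and $[470,530]$. So (C3$'$) holds with $g=8$.

In the third row, $\omega\in[583.2,616.8]$. The leakage transitions from $|0\rangle$ lie in $[1408,1492]$, $[2473,2627]$, and $[3778,4022]$. Those from $|1\rangle$ lie in $[823,877]$, $[1888,2012]$, and $[3193,3407]$. Each interval is at least $5$ away from every $[583l,617l]$. So (C3$'$) holds with $g=5$.

\section{Coupler pulse and CZ sequence}\label{C}

Apply $u=\eta'T^{-1}f(t/T)$ to a coupler line for one slot. We repeat the first three parts of Appendix~\ref{A} on the Hilbert space of the pair, with no carrier and with $P=|jk\rangle\langle jk|$ for each computational state in turn. The flux is analytic in the strip, and $\|B\|\le C\sigma/T$. The denominators are constant energy differences, bounded below by (C4). Hence each computational state returns to itself, up to a phase factor $e^{-i\varphi_{jk}}$ and an error $Ce^{-cT}$.

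The phase is the integral of
\[
K=E^{(1)}_j+E^{(2)}_k+\Phi\langle jk|J_1|jk\rangle+O(\sigma^2/T^2).
\]
The idle energies cancel in the conditional phase, which is
\begin{equation}
\chi=\sum_{j,k}(-1)^{j+k}\varphi_{jk}=\eta'\zeta\!\int\! f(s)\,ds+O(1/T).
\end{equation}
Choose $\eta'$ so that $\eta'\zeta_1\int f=\pi/2$. For large $T$, this gives $\chi\in[\chi_0,\pi-\chi_0]$ with $\chi_0=\pi\zeta_0/(4\zeta_1)$.

The angles in Eq.~(\ref{qsp}) come from quantum signal processing \cite{Low}. We use Theorems 3 and 5 of Ref.~\cite{Gilyen}, with their variable set to $\cos(\chi/2)$. Let $F(\chi)=\sum_{|l|\le k}F_le^{il\chi}$ have real coefficients and satisfy $|F|\le1$. Then there are angles for which Eq.~(\ref{qsp}) equals $\mathrm{Re}F-i(\mathrm{Im}F)\sigma_x$ plus terms in $\sigma_y$ and $\sigma_z$, for $0\le\chi\le2\pi$.

Take $F$ to be the convolution of $\exp[i(\pi/4)\operatorname{sgn}\sin\chi]$ with the probability density on the circle proportional to $\cos^{2k}(\chi/2)$. This $F$ has degree at most $k$ and modulus at most one. Its coefficients are real, because $F(-\chi)=\overline{F(\chi)}$. On $[\chi_0,\pi-\chi_0]$,
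\[
|F-e^{i\pi/4}|\le\delta_k=C\sqrt k\cos^{2k}(\chi_0/2).
\]
For $U,U'\in SU(2)$, we have $\|U-U'\|^2=2-\tr(U^\dagger U')$. Equation~(\ref{qsp}) is therefore within $\sqrt{2\delta_k}$ of $X(\pi/2)$, and $k=O(L)$ suffices.

\end{document}
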